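# A short proof of the Liouville theorem for the fractional Toda system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fazly and Yang proved that the fractional Toda system has no entire solution of finite Morse index under an explicit condition on the dimension, the order and the number of equations. We prove their theorem by testing the stability inequality once, testing the equation once, and applying Jensen's inequality. The test functions are radial and involve no function of the solution. The proof needs no extension problem, higher integrability, representation formula, monotonicity formula or blow-down limit. It applies to all distributional solutions, and in that class the condition is sharp.

## 1. Introduction

Let $n\ge1$, $0<s<1$ and $Q\ge2$. Let $L=(-\Delta)^s$ be the operator with Fourier symbol $|\xi|^{2s}$. Thus
$$
Lw(x)=C_{n,s}\,\mathrm{p.v.}\!\int\frac{w(x)-w(y)}{|x-y|^{n+2s}}\,dy,
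\qquad
\mathcal E(\varphi):=\int\varphi L\varphi=\frac{C_{n,s}}2\iint\frac{(\varphi(x)-\varphi(y))^2}{|x-y|^{n+2s}}\,dx\,dy .
$$
The fractional Toda system is
$$
Lf_\alpha=V_\alpha-V_{\alpha-1}\quad\text{in }\mathbb R^n,\qquad \alpha=1,\dots,Q, \tag{1}
$$
where
$$
u_\alpha=f_\alpha-f_{\alpha+1},\qquad V_\alpha=e^{u_\alpha}\quad(1\le\alpha\le Q-1),\qquad V_0=V_Q=0 .
$$

By a *solution* we mean a distributional one. That is, $\int|f_\alpha|(1+|x|)^{-n-2s}dx<\infty$, $V_\alpha\in L^1_{\rm loc}$, and
$$
\int f_\alpha\,L\psi=\int(V_\alpha-V_{\alpha-1})\psi\qquad\text{for all }\psi\in C_c^\infty(\mathbb R^n).
$$
This includes the classical solutions considered in [5].

Let $\mathcal D$ be the space of $\phi\in C_c^\infty(\mathbb R^n;\mathbb R^Q)$ with $\sum_\alpha\phi_\alpha=0$. On $\mathcal D$ consider the quadratic form
$$
J(\phi)=\sum_{\alpha=1}^Q\mathcal E(\phi_\alpha)-\sum_{\alpha=1}^{Q-1}\int V_\alpha(\phi_\alpha-\phi_{\alpha+1})^2 .
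$$
A solution is *stable* if $J\ge0$ on $\mathcal D$. It is *stable outside a compact set* if $J(\phi)\ge0$ for all $\phi\in\mathcal D$ supported outside some fixed ball. Its *Morse index* is the supremum of the dimensions of the subspaces of $\mathcal D$ on which $J$ is negative definite. In [5], finite Morse index is understood as stability outside a compact set. We treat both notions.

For $n>2s$ put
$$
A=4^s\,\frac{\Gamma(\frac n2)\Gamma(1+s)}{\Gamma(\frac{n-2s}2)},\qquad
\Lambda=4^s\,\frac{\Gamma(\frac{n+2s}4)^2}{\Gamma(\frac{n-2s}4)^2}.
$$

**Theorem.**

**(a)** *Suppose that $n>2s$ and*
$$
\frac{Q(Q-1)}2\,A>\Lambda. \tag{2}
$$
*Then no solution of* (1) *is stable outside a compact set, and no solution has finite Morse index. In particular, no solution is stable.*

**(b)** *If $n\le2s$, then no solution of* (1) *is stable.*

### Previous results

For $s=1$ and $Q=2$ the system reduces to $-\Delta u=e^u$. Farina [4] excluded stable solutions for $2\le n\le9$. Dancer and Farina [2] excluded solutions stable outside a compact set for $3\le n\le9$. K. Wang [12] treated the Toda system with $s=1$ by a monotonicity formula, $\varepsilon$-regularity and blow-down analysis.

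For $0<s<1$ and $Q=2$, Duong and Nguyen [3] excluded regular stable solutions when $n<10s$. Hyder and Yang [8] obtained the full range (2) for solutions stable outside a compact set with $u\in W^{1,2}_{\rm loc}$ and $e^u\in L^2_{\rm loc}$. The same threshold appears in recent regularity results for stable solutions of scalar equations [10, 13].

For general $Q$, the theorem is due to Fazly and Yang [5, Theorems 1.1 and 1.2]. They assume that $f_\alpha\in C^{2\gamma}$ with $\gamma>s$ and that $\sum_\alpha f_\alpha=0$. Theirs is the only earlier proof we know of. Like [8], it combines:

- the Caffarelli–Silvestre extension;
- an integral representation of the solution;
- a Moser-type iteration;
- a monotonicity formula, with uniform bounds for each of its terms;
- compactness of blow-downs and an analysis of homogeneous stable solutions.

### What is new

The main contribution is the proof, which uses none of these tools. We estimate the quantities
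$$
m_\alpha(R)=\int_{1<|x|<R}V_\alpha(x)\,|x|^{2s-n}\,dx
$$
directly for the given solution. Stability bounds a positive combination of the $m_\alpha(R)$ from above by a multiple of $\log R$. The equation and Jensen's inequality bound each $m_\alpha(R)$ from below by a multiple of $\log R$. Both bounds have the optimal leading constant, and they are incompatible under (2).

As a by-product, the regularity assumptions of [5, 8] and the normalization $\sum_\alpha f_\alpha=0$ are not needed.

The individual ingredients have precedents. Truncations of the Hardy ground state are applied to homogeneous solutions in [5, 8]. For the linear algebra that produces $Q(Q-1)$, [5] refers to [12]; we include a direct proof. Jensen's inequality is applied to a similar weighted mass in [8, Lemma 3.2], for $n<10s$, after the representation formula and higher integrability have been established. Our observation is that the two bounds can be obtained and compared without any homogeneity or pointwise information.

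## 2. Two test functions

This section does not involve the Toda system. Throughout the paper, $C$ denotes constants independent of $R$, and $\omega=2\pi^{n/2}/\Gamma(\frac n2)$ is the measure of $S^{n-1}$.

For $n>2s$ put
$$
h(x)=|x|^{s-n/2},\qquad \Phi(x)=\kappa|x|^{2s-n},\qquad
\kappa=\frac{\Gamma(\frac{n-2s}2)}{4^s\pi^{n/2}\Gamma(s)}=\frac{2s}{A\omega}.
$$
We use two classical formulas, both consequences of the formula for the Fourier transform of a power of $|x|$ (see [9, Chapter I] and [6]):
$$
L\Phi=\delta_0,\qquad\qquad Lh=\Lambda|x|^{-2s}h\quad\text{for }x\ne0. \tag{3}
$$
Away from the origin, both hold pointwise.

**Lemma 1.** *Let $n>2s$ and $\rho\ge1$. For every $R\ge2\rho$ there is $\varphi_R\in C_c^\infty(\{|x|>\rho\})$ such that*
$$
0\le\varphi_R\le1,\qquad \varphi_R=h\ \text{ for }2\rho\le|x|\le R,\qquad \mathcal E(\varphi_R)\le\Lambda\omega\log R+C .
$$

*Proof.* Let $\chi\in C_c^\infty(\mathbb R)$ and $\zeta(x)=\chi(\log|x|)$. Apply the identity
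$$
(ap-bq)^2=(a-b)(ap^2-bq^2)+ab(p-q)^2
$$
with $a=h(x)$, $b=h(y)$, $p=\zeta(x)$, $q=\zeta(y)$, and integrate against the kernel of $\mathcal E$. By (3), the first term on the right contributes $\int h\zeta^2Lh=\Lambda\int\zeta^2|x|^{-n}dx$. We obtain the ground state representation of [6]:
$$
\mathcal E(h\zeta)=\Lambda\omega\int_{\mathbb R}\chi^2+D(\zeta),\qquad
D(\zeta):=\frac{C_{n,s}}2\iint\frac{(\zeta(x)-\zeta(y))^2}{|x-y|^{n+2s}}\,h(x)h(y)\,dx\,dy .
$$
In $D(\zeta)$ substitute $x=e^t\theta$ with $\theta\in S^{n-1}$, and $y=e^tz$. All powers of $e^t$ cancel. Using rotation invariance and the bound $\int(\chi(t+\tau)-\chi(t))^2dt\le\tau^2\int(\chi')^2$, we get
$$
D(\zeta)\le\frac{C_{n,s}\,\omega}2\left(\int\frac{h(z)\log^2|z|}{|e_1-z|^{n+2s}}\,dz\right)\int_{\mathbb R}(\chi')^2=C\int_{\mathbb R}(\chi')^2 . \tag{4}
$$
The $z$-integral clearly converges at $0$ and at infinity. It converges at $e_1$ because the integrand there is $O(|z-e_1|^{2-2s-n})$.

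Now choose $\chi$ supported in $(\log\rho,\log 2R)$, with $0\le\chi\le1$, with $\chi=1$ on $[\log2\rho,\log R]$, and with $\int(\chi')^2\le C$. Then $\varphi_R=h\zeta$ has the required properties. ∎

The second test function is a difference of two capped fundamental solutions. This is a smooth version of a familiar mean value construction (compare [11, Section 2]). The use of concavity is that of [1].

**Lemma 2.** *Let $n>2s$. There is a probability density $P$ on $\mathbb R^n$, with $P(x)\le C(1+|x|)^{-n-2s}$, that has the following property. Put $P_R(x)=R^{-n}P(x/R)$. For every $R\ge1$ there is $\psi_R\in C_c^\infty(\mathbb R^n)$ such that*
$$
L\psi_R=P-P_R,\qquad \psi_R=0\ \text{ for }|x|\ge R,\qquad \psi_R\le\min\{C,\Phi\}.
$$

*Proof.* Fix a smooth concave $H:[0,\infty)\to[0,\infty)$ such that $H(t)=t$ for $t\le\kappa$ and $H$ is constant for large $t$. The function $G=H(\Phi)$ is constant near $0$, so it is smooth on $\mathbb R^n$, and it is bounded together with its derivatives. Also $0\le G\le\Phi$, and $G=\Phi$ for $|x|\ge1$. Let $P=LG$, which is bounded and continuous.

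By concavity, $G(x)-G(y)\ge H'(\Phi(x))\,(\Phi(x)-\Phi(y))$. Hence, for $x\ne0$,
$$
P(x)\ge H'(\Phi(x))\,L\Phi(x)=0 .
$$
The function $g=\Phi-G$ is integrable and vanishes outside $B_1$, and $P=\delta_0-Lg$. So for $|x|\ge2$,
$$
P(x)=C_{n,s}\int_{B_1}\frac{g(y)}{|x-y|^{n+2s}}\,dy\le C|x|^{-n-2s}.
$$
Moreover $\widehat P(\xi)=1-|\xi|^{2s}\widehat g(\xi)$, so $\int P=\widehat P(0)=1$.

Finally, $G_R(x)=R^{2s-n}G(x/R)$ is nonnegative, equals $\Phi$ for $|x|\ge R$, and satisfies $LG_R=P_R$. Take $\psi_R=G-G_R$. ∎

We also need a direction in $\mathbb R^Q$ in which to test stability. For $c\in\mathbb R^Q$, expanding the squares gives
$$
\alpha(Q-\alpha)(c_\alpha-c_{\alpha+1})^2+\big((Q-\alpha)c_\alpha+\alpha c_{\alpha+1}\big)^2=Q\big((Q-\alpha)c_\alpha^2+\alpha c_{\alpha+1}^2\big).
$$
Summing over $\alpha$, we find
$$
\sum_{\alpha=1}^{Q-1}\alpha(Q-\alpha)(c_\alpha-c_{\alpha+1})^2\le Q(Q-1)|c|^2, \tag{5}
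$$
with equality when $(Q-\alpha)c_\alpha+\alpha c_{\alpha+1}=0$ for all $\alpha$. We therefore fix
$$
c_\alpha=(-1)^\alpha\binom{Q-1}{\alpha-1},\qquad b_\alpha=(c_\alpha-c_{\alpha+1})^2=\binom Q\alpha^2>0 .
$$
With this choice,
$$
\sum_{\alpha=1}^Qc_\alpha=0,\qquad \sum_{\alpha=1}^{Q-1}\alpha(Q-\alpha)\,b_\alpha=Q(Q-1)|c|^2. \tag{6}
$$

## 3. Proof of the theorem

### Part (a)

Let $n>2s$, and let $f$ be a solution that is stable outside a compact set or has finite Morse index. We show that (2) fails.

In either case there are $\rho\ge1$ and $K\ge0$ such that
$$
J(\phi)\ge-K\|\phi\|_\infty^2\qquad\text{for all }\phi\in\mathcal D\text{ supported in }\{|x|>\rho\}. \tag{7}
$$
In the first case this holds with $K=0$. In the second case, let $k$ be the Morse index, write $J(\cdot,\cdot)$ for the bilinear form of $J$, and choose $w_1,\dots,w_k\in\mathcal D$ with $J(w_i,w_j)=-\delta_{ij}$. The function $\tilde\phi=\phi+\sum_iJ(\phi,w_i)w_i$ is $J$-orthogonal to every $w_j$. By the maximality of $k$,
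$$
0\le J(\tilde\phi)=J(\phi)+\sum_iJ(\phi,w_i)^2 .
$$
Since $Lw_i$ and $V_\alpha w_i$ are integrable, $|J(\phi,w_i)|\le C\|\phi\|_\infty$, and (7) follows.

From now on $R\ge2\rho$, and constants may depend on $f$.

**Step 1: test the stability inequality.** Apply (7) to $\phi=c\,\varphi_R$, which lies in $\mathcal D$ by (6). Since $\int V_\alpha\varphi_R^2\ge m_\alpha(R)-m_\alpha(2\rho)$, Lemma 1 gives
$$
\sum_{\alpha=1}^{Q-1}b_\alpha\,m_\alpha(R)\le|c|^2\Lambda\omega\log R+C. \tag{8}
$$

**Step 2: apply Jensen's inequality.** Every $b_\alpha$ is positive, so (8) implies
$$
\int_{B_R}V_\alpha\le\int_{B_1}V_\alpha+R^{n-2s}m_\alpha(R)\le CR^{n-2s}\log R .
$$
Split $\mathbb R^n$ into $B_R$ and the annuli $B_{2^jR}\setminus B_{2^{j-1}R}$, $j\ge1$. Since $P_R(x)\le CR^{2s}(R+|x|)^{-n-2s}$, we obtain
$$
\int V_\alpha P_R\le C\sum_{j\ge0}R^{2s}(2^jR)^{-4s}\log(2^jR)\le CR^{-2s}\log R .
$$
By the definition of a solution, $u_\alpha$ is integrable with respect to the probability measure $P_R\,dx$. Jensen's inequality gives
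$$
\int u_\alpha P_R\le\log\int e^{u_\alpha}P_R\le-2s\log R+\log\log R+C. \tag{9}
$$

**Step 3: test the equation.** Put $y_\alpha=\int V_\alpha\psi_R$, so that $y_0=y_Q=0$. By (1), $Lu_\alpha=2V_\alpha-V_{\alpha-1}-V_{\alpha+1}$ for $1\le\alpha\le Q-1$. Testing this with $\psi_R$ and using (9), we get
$$
2y_\alpha-y_{\alpha-1}-y_{\alpha+1}=\int u_\alpha P-\int u_\alpha P_R\ \ge\ T:=2s\log R-\log\log R-C .
$$
Thus the sequence $y_\alpha-\frac T2\alpha(Q-\alpha)$, $0\le\alpha\le Q$, is concave. It vanishes at both ends, so it is nonnegative. By the support condition and the upper bound on $\psi_R$ in Lemma 2,
$$
\frac T2\,\alpha(Q-\alpha)\le y_\alpha\le C+\kappa\,m_\alpha(R).
$$
Since $2s/\kappa=A\omega$, it follows that
$$
\liminf_{R\to\infty}\frac{m_\alpha(R)}{\log R}\ge\frac{A\omega}2\,\alpha(Q-\alpha). \tag{10}
$$

**Conclusion.** Divide (8) by $\omega\log R$ and let $R\to\infty$. By (10) and (6),
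$$
\Lambda|c|^2\ \ge\ \frac A2\sum_{\alpha=1}^{Q-1}\alpha(Q-\alpha)\,b_\alpha=\frac{Q(Q-1)}2\,A\,|c|^2 .
$$
So (2) fails. ∎

### Part (b)

Let $n\le2s$ and let $f$ be a stable solution. If $\varphi\in C_c^\infty(\mathbb R^n)$ equals $1$ on $B_1$, then $J(c\varphi)\ge0$ gives
$$
0<b_1\int_{B_1}V_1\le|c|^2\,\mathcal E(\varphi).
$$
It suffices to show that $\mathcal E(\varphi)$ can be made arbitrarily small.

If $n<2s$, this follows from scaling: $\mathcal E(\varphi(\cdot/R))=R^{n-2s}\mathcal E(\varphi)\to0$ as $R\to\infty$.

If $n=2s$, fix a smooth $\eta$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Take $\varphi(x)=\chi(\log|x|)$ with $\chi(t)=\eta(t/N)$. The computation (4) remains valid, now with $h\equiv1$, and gives
$$
\mathcal E(\varphi)=D(\varphi)\le C\int_{\mathbb R}(\chi')^2\le \frac CN\longrightarrow0\qquad(N\to\infty).
$$
This completes the proof. ∎

## 4. Two remarks

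**Condition (2) is sharp for distributional solutions.** Let $n>2s$ and consider the usual singular solution
$$
f_\alpha=s(2\alpha-Q-1)\log|x|+k_\alpha,\qquad e^{k_\alpha-k_{\alpha+1}}=\tfrac A2\,\alpha(Q-\alpha).
$$
Here $V_\alpha=\frac A2\alpha(Q-\alpha)|x|^{-2s}$ is locally integrable, and (1) follows from the known formula $L(-2s\log|x|)=A|x|^{-2s}$ (see [8, Section 1]). Hardy's inequality [7] states that $\mathcal E(\varphi)\ge\Lambda\int|x|^{-2s}\varphi^2$ for $\varphi\in C_c^\infty(\mathbb R^n)$. Together with (5), it gives
$$
J(\phi)\ge\Big(\Lambda-\frac{Q(Q-1)}2A\Big)\int\frac{|\phi|^2}{|x|^{2s}}\,dx .
$$
Hence, for $n>2s$, a stable distributional solution exists if and only if (2) fails. We make no claim about the existence of smooth stable solutions.

**The same proof covers $s=1$.** Let $n\ge3$ and $\mathcal E(\varphi)=\int|\nabla\varphi|^2$. In Lemma 1 the remainder becomes $D(\zeta)=\int h^2|\nabla\zeta|^2=\omega\int(\chi')^2$. In Lemma 2, $P=-H''(\Phi)|\nabla\Phi|^2$ is a compactly supported probability density. The proof of part (a) is unchanged. Since now $A=2(n-2)$ and $\Lambda=(n-2)^2/4$, it excludes solutions stable outside a compact set when
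$$
2<n<2+4Q(Q-1).
$$
For $Q=2$ this is the range $3\le n\le9$ of Dancer and Farina [2].
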